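\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ETF}{\operatorname{ETF}}
\newcommand{\Fro}{{\operatorname{Fro}}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Equiangular Tight Frames from Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

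\begin{abstract}
An equiangular tight frame (ETF) is a sequence of unit vectors whose coherence
attains the Welch bound. Fickus and Mayo proved that an ETF generates an
infinite sequence of larger ones whenever its redundancy is strictly between one
and two and its squared coherence is the reciprocal of a prime power. Their
proof passes through relative difference sets and mutually unbiased ETFs. We
give a short, self-contained proof of their theorem that uses neither. We write
each inner product of the larger frame as an inner product of the original frame
times two Gauss sums. One of these sums cancels the original inner product in
modulus, and the other has constant modulus.
\end{abstract}

\section{Introduction}

Let $N>D\geq1$. Welch~\cite{Welch74} showed that unit vectors
$\set{\bfphi_n}_{n=1}^N$ in $\bbC^D$ always obey
\begin{equation}
\label{eq.Welch}
\max_{n\neq n'}\abs{\ip{\bfphi_n}{\bfphi_{n'}}}^2\geq\tfrac{N-D}{D(N-1)}.
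\end{equation}
The left-hand side is the square of their \textit{coherence}. The sequences that
attain this bound are the \textit{equiangular tight frames}
(ETFs)~\cite{StrohmerH03}: those for which $\abs{\ip{\bfphi_n}{\bfphi_{n'}}}$ is
the same for all $n\neq n'$ and $\sum_n\bfphi_n^{}\bfphi_n^*=\frac ND\bfI$. We
call such a sequence an $\ETF(D,N)$, and say it is \textit{real} if all of its
inner products are.

ETFs are optimal packings of lines, and are used in
communications~\cite{StrohmerH03}, compressed sensing~\cite{BandeiraFMW13} and
quantum measurement~\cite{RenesBSC04}. It is not known which pairs $(D,N)$ admit
one. Large families come from difference sets~\cite{XiaZG05,DingF07} and block
designs~\cite{FickusMT12}; see~\cite{FickusM16} for tables
and~\cite{FickusJM26} for a recent nonexistence result.

Fickus and Mayo~\cite{FickusM21} found a way to build ETFs from smaller ones.
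Their main theorem takes an $\ETF(D,N)$ with $D<N<2D$ whose squared coherence is
$\frac1Q$ for a prime power $Q$, and returns an
\begin{equation*}
\ETF\bigl(DQ^{J-1},\,N\tfrac{Q^J-1}{Q-1}\bigr)
\end{equation*}
for every $J\geq1$. It generalizes the Gordon--Mills--Welch factorization of
difference sets~\cite{GordonMW62}, which had been studied in terms of frames
in~\cite{FickusS20}. Their proof, the only one we know of, has four stages. It
characterizes \textit{relative difference sets} by their Fourier transforms,
converts such sets into \textit{mutually unbiased} ETFs, shows that an affine
hyperplane in a finite field is such a set, and proves a general theorem on
tensor products of ETFs with mutually unbiased ETFs.

In this paper, we replace these four stages with one identity. We keep the
vectors of~\cite{FickusM21}, and show that the inner product of any two of them
has the form
\begin{equation*}
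Q^{-J}\,\ip{\bfphi}{\bfphi'}\,\overline{g}\,G.
\end{equation*}
Here, $\bfphi$ and $\bfphi'$ are (possibly equal) members of the given ETF, while
$g$ and $G$ are Gauss sums over the fields of order $Q$ and $Q^J$, respectively.
The hypothesis on the coherence says exactly that
$\abs{\ip{\bfphi}{\bfphi'}\,\overline{g}}=1$. Since $\abs{G}=Q^{J/2}$, the
vectors are equiangular, and their parameters then force them to be tight.

The character sums involved are classical. The sum of a multiplicative character
over the elements of trace one is an \textit{Eisenstein sum}, and its expression
in terms of two Gauss sums is well known;
see~\cite[Ch.~12]{BerndtEW98} and~\cite{Yamamoto85}. Gauss sums have also been
used to construct optimal packings of subspaces~\cite{FickusIJM23}. Our argument
that the resulting ETFs cannot be real is the eigenvalue argument of Sustik,
Tropp, Dhillon and Heath~\cite{SustikTDH07}. We prove what we need from these
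sources. Our contribution is to observe that the above cancellation suffices to
prove the theorem.

Section~\ref{sec.background} contains two standard one-line computations. In
Section~\ref{sec.main}, we state and prove the theorem of Fickus and Mayo
(Theorem~\ref{thm.main}) and give an example.

\section{Background}
\label{sec.background}

\subsection{Equiangular tight frames}

Inner products are conjugate-linear in their first argument. If
$\set{\bfphi_n}_{n=1}^N$ are unit vectors in $\bbC^D$ with
$\abs{\ip{\bfphi_n}{\bfphi_{n'}}}=\mu$ for all $n\neq n'$, then expanding the
Frobenius norm gives
\begin{equation*}
\Bigl\|\sum_{n=1}^N\bfphi_n^{}\bfphi_n^*-\tfrac ND\bfI\Bigr\|_\Fro^2
=N+N(N-1)\mu^2-\tfrac{N^2}{D}.
\end{equation*}
Such vectors therefore form an ETF if and only if
\begin{equation}
\label{eq.criterion}
\mu^2=\tfrac{N-D}{D(N-1)}.
\end{equation}

\subsection{Characters and Gauss sums}

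A \textit{character} of a finite abelian group is a homomorphism from it into the
unit circle. We use two textbook facts. A nontrivial character sums to zero.
Also, a group of order $M$ has $M$ characters, and each character of a subgroup
of index $H$ extends to the whole group in exactly $H$ ways.

Let $\bbL$ be a field of order $L$, and let $e$ be a nontrivial character of its
additive group. The first fact gives
\begin{equation}
\label{eq.orthogonality}
\sum_{y\in\bbL}e(ay)
=\left\{\begin{array}{cl}L,&\ a=0,\\0,&\ a\in\bbL^\times.\end{array}\right.
\end{equation}
For a character $\gamma$ of $\bbL^\times$, the corresponding \textit{Gauss sum}
is $\sum_{x\in\bbL^\times}\gamma(x)e(x)$.

\begin{lemma}
\label{lem.Gauss}
This Gauss sum has modulus $1$ if $\gamma$ is trivial, and modulus $L^{1/2}$
otherwise.
\end{lemma}

\begin{proof}
Its squared modulus is $\sum_{x,y\in\bbL^\times}\gamma(x/y)e(x-y)$. Substituting
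$x=zy$ and applying~\eqref{eq.orthogonality}, this equals
\begin{equation*}
\sum_{z\in\bbL^\times}\gamma(z)\sum_{y\in\bbL^\times}e((z-1)y)
=L-\sum_{z\in\bbL^\times}\gamma(z).
\end{equation*}
The last sum is $L-1$ if $\gamma$ is trivial, and $0$ otherwise.
\end{proof}

\section{ETFs from Gauss Sums}
\label{sec.main}

The following is Theorem~4 of~\cite{FickusM21}, with one misprint corrected
(see Remark~\ref{rem.misprint}).

\begin{theorem}[Fickus and Mayo]
\label{thm.main}
Suppose that $D<N<2D$, that $Q:=\frac{D(N-1)}{N-D}$ is a prime power, and that
there is an $\ETF(D,N)$. Then for each integer $J\geq1$ there is an
$\ETF(D_J,N_J)$, where
\begin{gather}
\nonumber
D_J:=DQ^{J-1},\qquad N_J:=N\tfrac{Q^J-1}{Q-1},\\
\label{eq.difference}
N_J-D_J=DN\tfrac{Q^{J-1}-1}{Q-1}+(N-D).
\end{gather}
If $J\geq2$, then moreover
\begin{align}
\label{eq.coherence}
\tfrac{D_J(N_J-1)}{N_J-D_J}&=Q^J,\\[2pt]
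\label{eq.index}
\tfrac{D_J(N_J-D_J)}{N_J-1}&=D^2Q^{J-2},\\[2pt]
\label{eq.nonintegral}
\tfrac{(N_J-D_J)(N_J-1)}{D_J}&\notin\bbZ,\\[2pt]
\label{eq.range}
D_J+1<N_J&<2D_J,
\end{align}
and there is no real $\ETF(D_J,N_J)$.
\end{theorem}

\begin{proof}
\textit{The vectors.}
Let $\bbF\subseteq\bbK$ be fields of order $Q$ and $Q^J$. Since $N-D\leq D-1$,
\begin{equation}
\label{eq.room}
Q-1=\tfrac{N(D-1)}{N-D}\geq N.
\end{equation}
We may thus label the vectors of the given ETF by $N$ distinct characters of
$\bbF^\times$. Let $\calX$ consist of all $N_J$ extensions of these labels to
characters of $\bbK^\times$. For $\chi\in\calX$, let $\bfphi_\chi$ be the vector
whose label $\chi$ extends. Fix any nonzero $\bbF$-linear map
$T:\bbK\rightarrow\bbF$, and let $\calD:=\set{x\in\bbK:T(x)=1}$, a set of
$Q^{J-1}$ nonzero elements. Then
\begin{equation*}
\bfpsi_\chi:=Q^{-\frac{J-1}2}\,\bfphi_\chi\otimes(\chi(x))_{x\in\calD},
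\qquad\chi\in\calX,
\end{equation*}
defines $N_J$ unit vectors in a space of dimension $D_J$.

\smallskip
\textit{Equiangularity.}
Fix a nontrivial additive character $e$ of $\bbF$. Since $T$ is onto, $e\circ T$
is a nontrivial additive character of $\bbK$. Given distinct
$\chi,\chi'\in\calX$, let $\gamma:=\overline{\chi}\chi'$, which is nontrivial,
and form the Gauss sums
\begin{equation*}
g:=\sum_{t\in\bbF^\times}\gamma(t)e(t),
\qquad
G:=\sum_{x\in\bbK^\times}\gamma(x)e(T(x)).
\end{equation*}
By~\eqref{eq.orthogonality}, the indicator function of $\calD$ is
$x\mapsto\frac1Q\sum_{t\in\bbF}e(T(tx)-t)$. Hence
\begin{equation*}
\sum_{x\in\calD}\gamma(x)
=\tfrac1Q\sum_{t\in\bbF}\overline{e(t)}
\sum_{x\in\bbK^\times}\gamma(x)e(T(tx))
=\tfrac1Q\,\overline{g}\,G,
\end{equation*}
because the inner sum is $0$ when $t=0$, and is $\overline{\gamma(t)}G$ otherwise
(replace $x$ with $x/t$). That is,
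\begin{equation}
\label{eq.key}
\ip{\bfpsi_\chi}{\bfpsi_{\chi'}}
=Q^{-J}\,\ip{\bfphi_\chi}{\bfphi_{\chi'}}\,\overline{g}\,G.
\end{equation}
By~\eqref{eq.criterion} and Lemma~\ref{lem.Gauss}, the factors
$\ip{\bfphi_\chi}{\bfphi_{\chi'}}$ and $\overline{g}$ have reciprocal moduli:
these are $1$ and $1$ if $\chi$ and $\chi'$ agree on $\bbF^\times$, and
$Q^{-1/2}$ and $Q^{1/2}$ if they do not. As $\abs{G}=Q^{J/2}$, we conclude that
$\abs{\ip{\bfpsi_\chi}{\bfpsi_{\chi'}}}^2=Q^{-J}$.

\smallskip
\textit{Tightness.}
Let $R:=\frac{Q^{J-1}-1}{Q-1}$, so that $N_J=N+NQR$ and $D_J=D+D(Q-1)R$. Using
$Q(N-D)=D(N-1)$ twice, we get
\begin{align}
\nonumber
N_J-D_J&=(N-D)+DNR,\\
\label{eq.ratio}
D(N_J-1)&=Q(N_J-D_J).
\end{align}
The first equation is~\eqref{eq.difference}. Multiplying the second by $Q^{J-1}$
gives~\eqref{eq.coherence} for all $J\geq1$. By~\eqref{eq.criterion},
$\set{\bfpsi_\chi}_{\chi\in\calX}$ is thus an $\ETF(D_J,N_J)$.

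\smallskip
\textit{The remaining claims.}
Let $J\geq2$, so that $R$ is a positive integer. Equation~\eqref{eq.index} is
immediate from~\eqref{eq.ratio}. For~\eqref{eq.range}, note that $N_J-D_J>1$
by~\eqref{eq.difference}, while~\eqref{eq.room} gives
\begin{equation*}
2D_J-N_J=(2D-N)+DR(Q-1-N)>0.
\end{equation*}
Next, by~\eqref{eq.ratio} and~\eqref{eq.difference},
\begin{equation*}
Q^{J-2}\,\tfrac{(N_J-D_J)(N_J-1)}{D_J}
=\bigl(\tfrac{N_J-D_J}{D}\bigr)^2
=\bigl(NR+\tfrac ND-1\bigr)^2.
\end{equation*}
Since $1<\frac ND<2$, the right-hand side is the square of a rational number
that is not an integer, and so is not an integer. This
proves~\eqref{eq.nonintegral}.

Finally, suppose $\bfM$ is the Gram matrix of a real $\ETF(D_J,N_J)$.
By~\eqref{eq.criterion} and~\eqref{eq.coherence}, the entries of
$Q^{J/2}(\bfM-\bfI)$ lie in $\set{0,1,-1}$, so its eigenvalues are algebraic
integers. By tightness, $N_J/D_J$ is an eigenvalue of $\bfM$. Thus
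\begin{equation*}
\bigl[Q^{J/2}\bigl(\tfrac{N_J}{D_J}-1\bigr)\bigr]^2
=\tfrac{(N_J-D_J)(N_J-1)}{D_J}
\end{equation*}
is a rational algebraic integer, and hence an integer,
contradicting~\eqref{eq.nonintegral}.
\end{proof}

\begin{remark}
\label{rem.misprint}
The January 2020 preprint of~\cite{FickusM21} prints~\eqref{eq.index} with the
left-hand side of~\eqref{eq.nonintegral}, which makes the two statements
contradictory. The form given here is the one that is derived and used there.
\end{remark}

\begin{example}
The $\ETF(96,153)$ of~\cite{FickusM21} comes from an $\ETF(6,9)$, for which
$Q=16$, by taking $J=2$. Write $\bbK=\bbF(\alpha)$ and let $T(a+b\alpha):=b$ for
$a,b\in\bbF$. Then $\calD=\alpha+\bbF$ and
\begin{equation*}
\bfpsi_\chi=\tfrac14\,\bfphi_\chi\otimes(\chi(\alpha+a))_{a\in\bbF},
\end{equation*}
where $\chi$ runs over the $17$ extensions of each of any $9$ of the $15$
characters of $\bbF^\times$. The modulus of~\eqref{eq.key} is either
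$\frac1{256}\cdot1\cdot1\cdot16$ or $\frac1{256}\cdot\frac14\cdot4\cdot16$. Both
equal $\frac1{16}$, whose square is the bound $\frac{57}{96\cdot152}$
in~\eqref{eq.Welch}.
\end{example}

\section{Conclusions and Future Work}

Theorem~\ref{thm.main} rests on the single identity~\eqref{eq.key}, which also
gives the Gram matrix of the new ETF explicitly, phases included. Each
hypothesis has one role in the construction. That $Q$ is a prime power supplies
the field $\bbF$. That $N<2D$ ensures $\bbF^\times$ has enough characters to
label the given vectors. That their coherence is $Q^{-1/2}$ makes their inner
products cancel the Gauss sums over $\bbF$.

In the excluded case $N=2D$, Glazyrin~\cite{Glazyrin26} recently extended a
construction of Turyn that also turns an ETF of squared coherence $\frac1Q$ into
one of squared coherence $Q^{-J}$. Its parameters follow a different formula,
and it does not require $Q$ to be a prime power. We do not know whether that
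requirement can be removed from Theorem~\ref{thm.main}.

\end{document}
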